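\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{asum}[defi]{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{\mathbb E}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ua}{\underline a}
\newcommand{\oa}{\overline a}
\newcommand{\os}{\overline\sigma}

\title{Optimal uniqueness classes for the Feynman-Kac formula\\ under volatility uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine when the $G$-expectation of a discounted payoff is the only solution of the associated fully nonlinear PDE. Akhtari, Biagini, Mazzon and Oberpriller proved that it is a viscosity solution for payoffs of polynomial growth, and left uniqueness open. We show that it is a classical solution for every nonnegative continuous payoff of finite price, under local conditions on the coefficients. For every model admitted by these authors, uniqueness holds in the class $|v|\le Ce^{\kappa\sqrt x}$ if $\kappa<2\sqrt2/(\alpha\os)$ and fails if $\kappa>2\sqrt2/(\alpha\os)$. Here $\alpha$ is the Lipschitz constant of the diffusion coefficient and $\os$ is the maximal volatility. For time-independent coefficients we characterize all weights that define a uniqueness class of nonnegative solutions. This yields a nonlinear Widder theorem with a necessary and sufficient condition, which we express by integral tests.
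\end{abstract}

\section{Introduction}

In this paper we investigate to what extent the pricing equation of a short rate model under volatility uncertainty determines the price. More precisely, let $B$ be a $G$-Brownian motion with volatility in $[\underline\sigma,\os]$, and let the positive process $X$ solve
\begin{equation}\label{eq:sde}
dX_s=f(s,X_s)\,ds+g(s,X_s)\,d\langle B\rangle_s+h(s,X_s)\,dB_s,\qquad X_t=x.
\end{equation}
The price $u(t,x)=\E[\varphi(X_T)e^{-\int_t^TX_sds}]$ of a payoff $\varphi$ is associated with the problem
\begin{equation}\label{eq:pde}
v_t+2G\big(\tfrac12h^2v_{xx}+gv_x\big)+fv_x-xv=0\quad\text{in }(0,T)\times(0,\infty),\qquad v(T,\cdot)=\varphi .
\end{equation}
The unbounded coefficient of $v$ places \eqref{eq:pde} outside the nonlinear Feynman-Kac formula of \cite{HJPS}. Akhtari, Biagini, Mazzon and Oberpriller \cite[Theorem 4.28]{ABMO} proved that $u$ is a viscosity solution. They assume that $\varphi$ has polynomial growth, that the coefficients are Lipschitz and $C^{1,2}$, that $h$ is positive and convex in $x$, and that $X$ is quasi-surely strictly positive. They also need a uniformity condition on exit times. Uniqueness and smoothness of $u$ are left open.

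We first remove all global hypotheses for nonnegative payoffs. If the price is finite at one point, then at all later times it is a classical solution and the smallest nonnegative supersolution, see Theorem \ref{thm:fk}.

We then settle the question of uniqueness. For every model of \cite{ABMO}, time-dependent or not, put
\begin{equation}\label{eq:kappa}
\kappa^*=\frac{2\sqrt2}{\alpha\,\os},\qquad \alpha=\sup_{t,x}\frac{h(t,x)}x .
\end{equation}
For $\kappa<\kappa^*$ and $|\varphi|\le Ce^{\kappa\sqrt x}$, the price is the unique solution with this growth. For $\kappa>\kappa^*$ there are nonzero nonnegative solutions with this growth and with terminal value zero, see Corollary \ref{cor:main}. Thus in none of these models does nonnegativity alone identify the price. The uniqueness statement needs neither convexity, nor global Lipschitz continuity, nor the condition on exit times. Positivity of $X$ is replaced by a condition that is also necessary.

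Finally, we give a complete answer for time-independent coefficients. Each endpoint of $(0,\infty)$ is of one of two types. At a \emph{natural} endpoint, nonnegative solutions need no growth condition at all. At any other endpoint $e$ there is a critical function $\psi^e$, and a weight $W$ ensures uniqueness precisely when $\liminf_{x\to e}W/\psi^e=0$, see Theorem \ref{thm:widder}. The type is decided by integral tests. For instance, for \eqref{eq:pde} with Lipschitz coefficients, the endpoint $\infty$ is natural if and only if
\begin{equation}\label{eq:test}
\int^\infty\frac{dx}{\sqrt{b(x)^2+x\,h(x)^2}}=\infty,\qquad b=g+\max\{f/\underline\sigma^2,\,f/\os^2\}.
\end{equation}

In the linear case these questions are classical. Uniqueness of bounded solutions was characterized by Feller \cite{Fel} and Khas'minskii \cite{Kha}. See \cite{BX} for recent multidimensional criteria and \cite{ET} for the term structure equation. Widder \cite{Wid} proved uniqueness of nonnegative solutions of the heat equation. Murata \cite{Mur} and Ishige and Murata \cite{IM} showed that, for a regularly growing potential $V$, this property is governed by an integral of the type $\int^\infty V^{-1/2}$. Condition \eqref{eq:test} is a nonlinear counterpart of theirs.

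For nonlinear equations, the results known to us give sufficient conditions in prescribed classes, together with counterexamples. They concern bounded solutions \cite{CN}, singular Bellman equations and nonlinear affine models \cite{Ama,FNS}, locally monotone solutions of polynomial growth \cite{Zhu}, and the Tychonoff class for the $G$-heat equation \cite{Lin}. Park, Criens and Park \cite{PCP} allow killing and degeneracy and, under a Lyapunov condition, represent the greatest bounded subsolution. A characterization as smallest nonnegative supersolution appears in \cite{FK} in another robust problem. Our existence and Lyapunov arguments follow these familiar lines. Up to our knowledge, the sharp threshold \eqref{eq:kappa} and the classification of the uniqueness classes are new.

The two main arguments are the following. To prove uniqueness at a natural endpoint, we follow a curve along which a hypothetical second solution is large, and use this curve as a boundary for a second comparison. The use of nodal domains in one space dimension goes back to Sturm, see \cite{Mat}. To prove non-uniqueness above $\kappa^*$, we combine a sharp growth bound with an iteration in the spirit of the box argument of \cite{BB}. Throughout we keep two standing assumptions of \cite{ABMO}, namely dimension one and nondegeneracy. The classification for arbitrary weights is proved only for time-independent coefficients and nonnegative solutions.

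Section \ref{sec:G} describes the $G$-setting, and Section \ref{sec:pde} collects the tools from the theory of PDEs. The main results are in Section \ref{sec:main}. We apply them to specific models in Section \ref{sec:app}, and prove \eqref{eq:test} in the Appendix.

\section{$G$-Setting}\label{sec:G}

Fix $0<\underline\sigma\le\os$, and put $\ua=\underline\sigma^2$, $\oa=\os^2$ and $G(y)=\frac12\max_a ay$. Maxima and minima over $a$ always refer to $[\ua,\oa]$. Let $B$ be the canonical process on $C_0([0,T])$, and let $\mathcal P$ be the set of martingale laws with $d\langle B\rangle_t/dt\in[\ua,\oa]$. This set is weakly compact, and $\E=\sup_{P\in\mathcal P}E^P$ on $L^1_G$, see \cite{DHP,DNS}. We use the same formula for general Borel variables. A property holds quasi-surely (q.s.) if it holds a.s.\ under every $P\in\mathcal P$. We need three known facts.
\begin{itemize}
\item[(G1)] For $\xi\in L^1_G$ the supremum defining $\E[\xi]$ is attained. If $\xi_n\in L^1_G$ and $\xi_n\downarrow0$ q.s., then $\E[\xi_n]\downarrow0$, see \cite{DHP}.
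\item[(G2)] A $G$-SDE with bounded coefficients, continuous in time and Lipschitz in space, has a unique solution in $M^2_G$, with values in $L^2_G$. Under each $P\in\mathcal P$ it solves the corresponding It\^o equation, see \cite[Chapter 5]{Peng} and \cite{STZ}.
\item[(G3)] For $\eta\in M^1_G$, the process $\int\eta\,d\langle B\rangle-2\int G(\eta)\,ds$ is a nonincreasing $G$-martingale, see \cite[Proposition 4.1.4]{Peng}.
\end{itemize}
Let $I=(0,\infty)$ and $I_n=(1/n,n)$. We allow a general discount rate $c$, so that \eqref{eq:pde} is the case $c(t,x)=x$. The following assumption is in force in the whole paper.

\begin{asum}\label{as:loc}
The functions $f,g,h,c$ are locally H\"older continuous on $[0,T]\times I$, with $h>0$ and $c\ge0$. Moreover, $f,g,h$ are locally Lipschitz in $x$, uniformly in $t$.
\end{asum}

We extend the coefficients to $t\in\mathbb R$ by freezing them at $t=0$ and $t=T$.

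\subsection{Exit times}

Fix $(t,x)\in[0,T]\times I$. Let $X^n$ solve \eqref{eq:sde} with coefficients composed with the projection onto $\overline I_n$, and let $\tau_n$ be its first exit time from $I_n$ in $[t,T]$, with $\inf\emptyset=\infty$. By pathwise uniqueness, the $X^n$ define a solution $X$ up to the lifetime $\zeta=\lim_n\tau_n$. Put $D_s=\exp(-\int_t^sc(r,X_r)dr)$ and, on $\{\zeta\le T\}$, $D_\zeta=\lim_nD_{\tau_n}$. The \emph{price} of $\varphi\in C(I)$ is
\begin{equation}\label{eq:price}
u(t,x)=\E\big[D_T\,\varphi(X_T)\one_{\{\zeta>T\}}\big].
\end{equation}
In the setting of \cite{ABMO} we have $\zeta>T$ q.s., and \eqref{eq:price} is the function studied there. We shall use the weaker condition
\begin{equation}\label{eq:K}\tag{K}
D_\zeta=0\ \text{ q.s.\ on }\{\zeta\le T\},\qquad\text{for every starting point }(t,x).
\end{equation}
Let $\theta_n:\mathbb R\to[0,1]$ be Lipschitz, equal to $0$ on $\overline I_{n-1}$ and to $1$ outside $I_n$.

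\begin{lemma}\label{lem:exit}
If \eqref{eq:K} holds, then $\E[D_{\tau_n}\one_{\{\tau_n\le T\}}]\to0$ for every $(t,x)$.
\end{lemma}

\begin{proof}
Let $D^n$ be the discount factor of $X^n$, with $c$ modified in the same way, and put $\xi_n=\max_{s\in[t,T]}D^n_s\theta_n(X^n_s)$. Kolmogorov's criterion applies uniformly in $P$, so $\xi_n$ is the limit in $L^1_G$ of the maxima over finite grids. Moreover,
\[
D_{\tau_n}\one_{\{\tau_n\le T\}}\le\xi_n\le D_{\tau_{n-1}}\one_{\{\tau_{n-1}\le T\}}.
\]
Hence $\xi_n\downarrow0$ q.s., and (G1) applies.
\end{proof}

\section{Nonlinear PDEs}\label{sec:pde}

We write
\[
F[v]=2G\big(\tfrac12h^2v_{xx}+gv_x\big)+fv_x-cv,\qquad \cL v=v_t+F[v].
\]
Subsolutions satisfy $\cL v\ge0$ and supersolutions satisfy $\cL v\le0$, in the viscosity sense. A \emph{solution on $(t_0,T]$} is a continuous function on $(t_0,T]\times I$ which is a viscosity solution in $(t_0,T)\times I$. No condition is imposed at $0$ or $\infty$.

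The operator $\cL$ is sublinear. Hence, among $C^{1,2}$ functions, sums of supersolutions are supersolutions, and a subsolution minus a supersolution is a subsolution. Nonnegative constants are supersolutions. The parabolic boundary of a rectangle consists of the two lateral sides and the side where $t$ is largest. We freely use the elementary comparison principle on bounded domains between a subsolution and a supersolution, one of which is $C^{1,2}$.

The following results are known. For the first see \cite[Section 6.4]{Kry}, \cite{Wang} and \cite[Chapter XIV]{Lie}, and for the second see \cite{KS,Wang,KST}.

\begin{theorem}\label{thm:known}
Let $R$ be an open rectangle with compact closure in $\mathbb R\times I$.
\begin{enumerate}
\item For continuous data on the parabolic boundary, $\cL v=0$ has a solution in $C^{1,2}(R)$ which attains the data continuously. On compact subsets of $R$, the H\"older norms of $v,v_t,v_x,v_{xx}$, for some exponent, are bounded by $C\sup_R|v|$.
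\item (Harnack inequality.) Let $w\ge0$ be continuous, and let $w$ and $-w$ be subsolutions in $R$. If $K_1,K_2\subset R$ are compact and all times in $K_1$ are smaller than all times in $K_2$, then $\sup_{K_2}w\le C\inf_{K_1}w$. The constant depends only on the three sets, on $\ua,\oa$, and on bounds for $|f|,|g|,c,h,1/h$ in $R$.
\end{enumerate}
\end{theorem}

By the first part and comparison, every continuous viscosity solution is $C^{1,2}$ in the interior. The second part applies to nonnegative solutions and to nonnegative differences of solutions.

We also use \emph{extension by zero}. If a continuous subsolution vanishes at its terminal time $t_2$ on an interval, then over this interval its extension by zero to $t>t_2$ is a subsolution. Indeed, a test function $\phi$ touching from above at time $t_2$ has $\phi=\phi_x=0$, $\phi_t\ge0$ and $\phi_{xx}\ge0$ there. The same holds for supersolutions.

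\begin{lemma}\label{lem:path}
Let $Z$ be continuous on a compact rectangle $R$, and let it be a $C^{1,2}$ subsolution off the parabolic boundary. Then each point of $\{Z>0\}$ is joined to the parabolic boundary by a path in $\{Z>0\}$.
\end{lemma}

\begin{proof}
Let $O$ be a component of $\{Z>0\}$. It is relatively open and path connected, and $Z=0$ on $\overline O\setminus O$. So the maximum of $e^tZ$ over $\overline O$ is attained in $O$. If $O$ misses the parabolic boundary, then at this point $Z_t\le-Z<0$, $Z_x=0$ and $Z_{xx}\le0$. This gives $\cL Z<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $v_n$ be solutions on rectangles exhausting $(t_0,T]\times I$, uniformly bounded on each compact set. Suppose that on each compact interval $v_n(T,\cdot)=\varphi$ for large $n$. Then a subsequence converges locally uniformly to a solution on $(t_0,T]$ with terminal value $\varphi$.
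\end{lemma}

\begin{proof}
For $t<T$ we use the interior estimates. Near $(T,x_1)$, the functions
\[
\varphi(x_1)\pm\big(\epsilon+C(x-x_1)^2+C'(T-t)\big)
\]
are barriers for all $v_n$, if first $C$ and then $C'$ are chosen large. This gives equicontinuity at $t=T$.
\end{proof}

\begin{lemma}\label{lem:many}
On $(t_0,T]\times I$, let $v\ge0$ be a solution and $\overline w$ a $C^{1,2}$ supersolution. Let $w\not\equiv0$ be a continuous subsolution with $0\le w\le\overline w$ and $w(T,\cdot)=0$. Then there are infinitely many solutions with terminal value $v(T,\cdot)$, each lying between $v$ and $v+k\overline w$ for some $k$.
\end{lemma}

\begin{proof}
Solve the Dirichlet problems on $(t_0+1/n,T]\times I_n$ with data $\max\{v,kw\}$. By comparison the solutions lie between $\max\{v,kw\}$ and $v+k\overline w$. Lemma \ref{lem:comp} yields a solution $v_k$ with the same bounds. At a point where $w>0$ we have $v_k\to\infty$ as $k\to\infty$, so infinitely many $v_k$ are distinct.
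\end{proof}

\section{Feynman-Kac formula and uniqueness in the $G$-setting}\label{sec:main}

We begin with a local representation, whose proof does not require quasi-continuity of exit times.

\begin{lemma}\label{lem:local}
Let $v$ be continuous on $[t,T]\times\overline I_n$ and a $C^{1,2}$ solution in $[t,T)\times I_n$, where $t\ge0$. Then, for $x\in I_n$ and $\rho=\tau_n\wedge T$,
\[
v(t,x)=\E\big[D_\rho\,v(\rho,X_\rho)\big].
\]
\end{lemma}

\begin{proof}
Put $\eta=\frac12h^2v_{xx}+gv_x$. Under each $P\in\mathcal P$, It\^o's formula gives, on $[t,\rho)$,
\begin{equation}\label{eq:ito}
d\big(D_sv(s,X_s)\big)=D_shv_x\,dB_s+D_s\big(\eta\,d\langle B\rangle_s-2G(\eta)\,ds\big).
\end{equation}
The last term is nonincreasing and $Dv$ is bounded. Hence $E^P[D_\rho v(\rho,X_\rho)]\le v(t,x)$.

The function $\tilde\eta(s,y)=(T-s)\operatorname{dist}(y,I_n^c)\,\eta/(1+|\eta|)$, extended by zero, is continuous with compact support in $[t,T]\times\mathbb R$. So $\tilde\eta(\cdot,X^n)\in M^1_G$. By (G3) and (G1), there is $P^*\in\mathcal P$ under which the nonincreasing process $\int_t^\cdot\tilde\eta\,d\langle B\rangle-2\int_t^\cdot G(\tilde\eta)\,ds$ vanishes identically. On $[t,\rho)$, $\tilde\eta$ is a strictly positive multiple of $\eta$, and $G$ is positively homogeneous. Thus the last term of \eqref{eq:ito} vanishes under $P^*$, which gives equality.
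\end{proof}

\subsection{Feynman-Kac formula for a nonnegative payoff}

\begin{theorem}\label{thm:fk}
Let $0\le\varphi\in C(I)$ and $t_0\in[0,T)$.
\begin{enumerate}
\item If $u(t_0,x_0)<\infty$ for some $x_0$, then $u$ is a solution on $(t_0,T]$ with terminal value $\varphi$, and $u\in C^{1,2}((t_0,T)\times I)$.
\item Every nonnegative lower semicontinuous supersolution $v$ on $(t_0,T]\times I$ with $v(T,\cdot)\ge\varphi$ satisfies $v\ge u$.
\end{enumerate}
In particular, a nonnegative solution on $(t_0,T]$ with terminal value $\varphi$ exists if and only if the price is finite on $(t_0,T]\times I$.
\end{theorem}

\begin{proof}
Let $u_n$ solve the Dirichlet problem on $(-1,T]\times I_n$ with terminal value $(1-\theta_n)\varphi$ and zero lateral data. For $t\ge0$, Lemma \ref{lem:local} and monotone convergence under each $P$ give
\[
u_n(t,x)=\E\big[D_T\,((1-\theta_n)\varphi)(X_T)\one_{\{\tau_n>T\}}\big]\uparrow u(t,x).
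\]
Comparison gives $v\ge u_n$, which proves 2.

For 1, fix $t_1>t_0$ and a compact set $K\subset I$, and take $m$ with $K\cup\{x_0\}\subset I_{m-1}$. For $n\ge m$, the difference $u_n-u_m$ is nonnegative and vanishes on $\{T\}\times I_{m-1}$. After extension by zero, the Harnack inequality gives
\[
u_n-u_m\le Cu(t_0,x_0)\quad\text{on }[t_1,T]\times K,
\]
with $C$ independent of $n$. Lemma \ref{lem:comp} now applies.
\end{proof}

\begin{prop}\label{prop:K}
If \eqref{eq:K} holds, then zero is the only bounded solution on $(0,T]$ with terminal value zero. If \eqref{eq:K} fails, then there is a nonzero, nonnegative, bounded one.
\end{prop}

\begin{proof}
The first claim follows from Lemmas \ref{lem:local} and \ref{lem:exit}. For the second, let $v_n$ solve the Dirichlet problem on $(-1,T]\times I_n$ with data $\theta_n$. By Lemma \ref{lem:local},
\[
1\ge v_n(t,x)\ge\E[D_\zeta\one_{\{\zeta\le T\}}].
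\]
The limit given by Lemma \ref{lem:comp} has the required properties.
\end{proof}

\subsection{The optimal growth class}

\begin{asum}\label{as:growth}
We have $c(t,x)=x$. As $x\to\infty$, $\max_t(|f|+|g|)=o(x^{3/2})$, and $\alpha:=\limsup_{x\to\infty}\max_th(t,x)/x$ is finite.
\end{asum}

Put $\kappa^*=2\sqrt2/(\alpha\os)\in(0,\infty]$. Let $\cE_\kappa$ be the set of continuous functions $v$ on $(0,T]\times I$ with $|v|\le Ce^{\kappa\sqrt x}$ for some $C$. In the variable $z=\sqrt x$,
\begin{equation}\label{eq:z}
F[v]=z^2\max_a\{A_av_{zz}+\beta_av_z-v\},\qquad A_a=\frac{ah^2}{8x^2},\quad\beta_a=\frac{f+ag}{2x^{3/2}}-\frac{ah^2}{8x^{5/2}}.
\end{equation}
Uniformly in $t$ and $a$, we have $\beta_a\to0$ and $A_a\le(\kappa^*)^{-2}+o(1)$. Let $W_\kappa\ge1$ be smooth, equal to $1$ on $(0,1]$ and to $e^{\kappa\sqrt x}$ on $[2,\infty)$. Then
\begin{equation}\label{eq:lyap}
F[W_\kappa]\le\big((\kappa/\kappa^*)^2-1+o(1)\big)\,xW_\kappa\qquad(x\to\infty).
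\end{equation}
So for $0\le\kappa<\kappa^*$ there is $\Lambda\ge0$ such that $V_\kappa=e^{\Lambda(T-t)}W_\kappa$ is a supersolution.

\begin{theorem}\label{thm:unique}
Let Assumption \ref{as:growth} and \eqref{eq:K} hold. Let $0\le\kappa<\kappa^*$, and let $\varphi\in C(I)$ satisfy $|\varphi|\le Ce^{\kappa\sqrt x}$. Then $u$ is continuous on $[0,T]\times I$, is $C^{1,2}$ on $(0,T)\times I$, and is the unique solution of \eqref{eq:pde} in $\cE_\kappa$.
\end{theorem}

\begin{proof}
The solutions of the Dirichlet problems on $(-1,T]\times I_n$ with data $\varphi$ lie between $\pm CV_\kappa$. Lemma \ref{lem:comp} gives a solution on $(-1,T]$ with the same bounds.

Now let $v\in\cE_\kappa$ be any solution of \eqref{eq:pde}, and fix $\kappa_1\in(\kappa,\kappa^*)$. By It\^o's formula and Fatou's lemma,
\[
\E\big[D_{\tau_n}W_{\kappa_1}(X_{\tau_n})\one_{\{\tau_n\le T\}}\big]\le V_{\kappa_1}(t,x),\qquad
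\E\big[D_TW_{\kappa_1}(X_T)\one_{\{\zeta>T\}}\big]\le V_{\kappa_1}(t,x).
\]
In particular $u$ is well defined. For each $\epsilon>0$ we have $|v|\le\epsilon W_{\kappa_1}+C_\epsilon$. Lemma \ref{lem:local} therefore gives
\begin{align*}
|v(t,x)-u(t,x)|&\le\E\Big[\big(D_{\tau_n}|v(\tau_n,X_{\tau_n})|+D_T|\varphi(X_T)|\one_{\{\zeta>T\}}\big)\one_{\{\tau_n\le T\}}\Big]\\
&\le2\epsilon V_{\kappa_1}(t,x)+2C_\epsilon\,\E\big[D_{\tau_n}\one_{\{\tau_n\le T\}}\big].
\end{align*}
Let $n\to\infty$, using Lemma \ref{lem:exit}, and then let $\epsilon\to0$. For the solution constructed above, the argument also applies at $t=0$.
\end{proof}

By Proposition \ref{prop:K}, condition \eqref{eq:K} cannot be weakened. To show that $\kappa^*$ cannot be increased, we use a subsolution supported in a moving tube.

\begin{lemma}\label{lem:tube}
Let Assumption \ref{as:growth} hold. Suppose that $h(t,x)\ge\alpha'x>0$ for all $t$ in an interval $J\subset[0,T]$ and all $x\ge x_*$, and let $\kappa>\kappa':=2\sqrt2/(\alpha'\os)$. Then there are $N\ge2$ and $z_0>2N+\sqrt{x_*}$ such that, whenever $\dot y=2y^2/\kappa'$, the function
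\[
\Gamma(t,z)=e^{\kappa y(t)}\cos^N\Big(\frac{z-y(t)}N\Big)
\]
is a subsolution in the set $\{t\in J,\ y(t)\ge z_0,\ |z-y(t)|<\pi N/2\}$.
\end{lemma}

\begin{proof}
With $p=\Gamma_z/\Gamma=-\tan((z-y)/N)$ we have $\Gamma_t/\Gamma=\dot y(\kappa-p)$ and $\Gamma_{zz}/\Gamma=p^2-(1+p^2)/N$. Take $a=\oa$ in \eqref{eq:z}. In the tube, $(\kappa')^{-2}\le A_{\oa}\le C$, so
\begin{align*}
\frac{\cL\Gamma}{z^2\Gamma}&\ge\frac{2y^2}{\kappa'z^2}(\kappa-p)+A_{\oa}\Big(p^2-\frac{1+p^2}N\Big)+\beta_{\oa}\,p-1\\
&\ge\Big(\frac p{\kappa'}-1\Big)^2+2\Big(\frac\kappa{\kappa'}-1\Big)-C\Big(\frac1N+\frac N{z_0}+|\beta_{\oa}|\Big)(1+p^2).
\end{align*}
The first two terms together are at least a positive multiple of $1+p^2$. Choose first $N$ and then $z_0$ large.
\end{proof}

\begin{theorem}\label{thm:nonunique}
Under the hypotheses of Lemma \ref{lem:tube}, with $J$ of positive length, there is a nonzero nonnegative solution $w\in\cE_\kappa$ with $w(T,\cdot)=0$. Moreover, every nonnegative solution in $\cE_\kappa$ shares its terminal value with infinitely many others.
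\end{theorem}

\begin{proof}
The second claim follows from the first and Lemma \ref{lem:many}, with $\overline w=w$.

We may assume that $J=[t_1,t_2]\subset(0,T)$, and we put $\delta=(t_2-t_1)/4$. It suffices to construct $w$ for $t\le t_2$ and to extend it by zero. So we regard $t_2$ as the terminal time and freeze the coefficients after it.

Choose a nonzero continuous $\varphi_n\ge0$ with compact support in $(n^2,(n+1)^2)$. The Dirichlet solutions on $(-1,t_2]\times I_m$ with terminal value $\varphi_n$ and zero lateral data increase, as $m\to\infty$, to a bounded solution. By the Harnack inequality it is positive for $t<t_2$. Let $w_n$ be its multiple with $w_n(t_1,1)=1$. In what follows $n$ is large, and constants do not depend on $n$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:claim}
w_n(t,x)\le Ce^{\kappa\sqrt x}\quad\text{if } t\in[t_1+\delta,t_2-\delta],\ \text{ or if }t\in[t_1+\delta,t_2]\text{ and }\sqrt x\le n-2N.
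\end{equation}
In this step we use the variable $z$. Enlarge $z_0$ so that $\kappa'/(2z_0)+2z_0^{-2}<\delta/2$, and extend $w_n$ by zero to $\{t>t_2,\ z<n\}$. The Harnack inequality bounds $w_n$ on $[t_1+\delta/2,t_2]\times\{1\le z\le z_0\}$. Comparison for the Dirichlet approximations extends this bound to $z\le1$.

Now let $(t,z_1)$ be as in \eqref{eq:claim}, with $z_1>z_0$. Consider the rectangle $|s-t|<2z_1^{-2}$, $|z-z_1|<2N$. By \eqref{eq:z}, in the variables $z_1^2(s-t)$ and $z-z_1$ the equation has bounded coefficients and is parabolic there, uniformly in $z_1$. Hence
\[
w_n(t,z_1)\le Cw_n(t-z_1^{-2},z)\qquad\text{for }|z-z_1|\le\pi N/2 .
\]
Take $y$ in Lemma \ref{lem:tube} with $y(t-z_1^{-2})=z_1$. Then $y(t')=z_0$ at some time $t'\in[t-\delta/2,t)$. Since $\Gamma$ vanishes on the lateral boundary of the tube, comparison gives
\[
w_n(t',z_0)\ge C^{-1}w_n(t,z_1)\,e^{-\kappa(z_1-z_0)}.
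\]
The left-hand side is bounded, so \eqref{eq:claim} follows.

\emph{Step 2.} Put $\kappa_0=\kappa^*/2<\kappa$ and $M(t)=\sup_xw_n(t,x)/W_{\kappa_0}(x)$. For fixed $n$, the function $M$ is bounded, and positive for $t<t_2$. We show that $M(t_1+\delta)\le C$.

By \eqref{eq:lyap}, $F[W_{\kappa_0}]\le-xW_{\kappa_0}/2$ for $x\ge R_0$, say. Let $R\ge R_0$ and $t<t'$ in $[t_1+\delta,t_2-\delta]$. Then
\[
(s,x)\mapsto M(t')e^{-R(t'-s)/2}W_{\kappa_0}(x)+Ce^{\kappa\sqrt R}
\]
is a supersolution on $[t,t']\times[R,\infty)$. It dominates $w_n$ at $s=t'$, for $x\le R$ by \eqref{eq:claim}, and for large $x$ because $w_n$ is bounded. Thus
\[
M(t)\le e^{-R(t'-t)/2}M(t')+Ce^{\kappa\sqrt R}.
\]
Apply this to the consecutive times $s_k=t_1+3\delta-2^{1-k}\delta$, $k\ge0$, with $4^kR$ in place of $R$ on $[s_k,s_{k+1}]$. Since $M$ is bounded, iteration gives
\[
M(t_1+\delta)\le C\sum_{k\ge0}\exp\Big(\kappa\sqrt R\,2^k-\tfrac12\delta R\,(2^k-1)\Big).
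\]
The series converges if we fix $R$ with $\delta\sqrt R>2\kappa$.

\emph{Step 3.} By Step 2 and comparison for the Dirichlet approximations, $w_n\le CV_{\kappa_0}$ for $t\le t_1+\delta$. Together with \eqref{eq:claim}, this allows us to apply Lemma \ref{lem:comp} on $(-1,t_2]\times I$. The limit $w$ satisfies $0\le w\le Ce^{\kappa\sqrt x}$, $w(t_2,\cdot)=0$ and $w(t_1,1)=1$.
\end{proof}

\begin{cor}\label{cor:main}
Let $c(t,x)=x$, and let $f,g,h$ be continuous on $[0,T]\times[0,\infty)$ and Lipschitz in $x$, uniformly in $t$. Suppose that $h$ is convex in $x$ and that $X$ is q.s.\ strictly positive for every starting point. This covers all models of \cite[Theorem 4.28]{ABMO}. Define $\kappa^*$ by \eqref{eq:kappa}. Then $0<\kappa^*<\infty$, and the following hold.
\begin{enumerate}
\item If $0\le\kappa<\kappa^*$ and $\varphi$ is continuous with $|\varphi|\le Ce^{\kappa\sqrt x}$, then the price is a classical solution of \eqref{eq:pde} and is the only viscosity solution in $\cE_\kappa$.
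\item If $\kappa>\kappa^*$, then every nonnegative continuous payoff of polynomial growth admits infinitely many nonnegative classical solutions in $\cE_\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
Linear growth and positivity give $\zeta>T$ q.s., and hence \eqref{eq:K}. If $h(t,0)>0$ for some $t<T$, then under a law with constant volatility the process started at time $t$ near $0$ hits $0$ with positive probability. So $h(\cdot,0)=0$. By convexity, $h(t,x)/x$ is nondecreasing in $x$. Therefore the two definitions of $\alpha$ agree, and $\alpha\in(0,\infty)$ is the Lipschitz constant of $h$. Theorem \ref{thm:unique} gives 1.

For $0<\alpha'<\alpha$, choose $(t_*,x_*)$ with $h(t_*,x_*)>\alpha'x_*$. By continuity and monotonicity, $h(t,x)\ge\alpha'x$ for $t$ near $t_*$ and all $x\ge x_*$. Theorem \ref{thm:nonunique}, with $\alpha'$ close to $\alpha$, gives 2.
\end{proof}

\begin{remark}
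In \cite{ABMO} the data are also prescribed on $\{x=0\}$. The price depends only on the payoff at time $T$, so we impose no lateral condition. Corollary \ref{cor:main} shows that none is needed.
\end{remark}

\begin{remark}
If the interval $J$ in Theorem \ref{thm:nonunique} ends at $T$ and $\varphi\ge e^{\kappa\sqrt x}$, then $u=\infty$ for all $t<T$. Otherwise, by Theorem \ref{thm:fk}, $u$ would be a locally bounded solution near $T$. Use Lemma \ref{lem:tube} with an exponent $\kappa''\in(\kappa',\kappa)$, a large $z_0$, and $y(T)=z_1$. This gives $u(t',z_0^2)\ge C^{-1}e^{(\kappa-\kappa'')z_1}$ for some $t'\ge T-\kappa'/(2z_0)$, which is impossible as $z_1\to\infty$. So if $h/x\to\alpha$ uniformly in $t$, then $\kappa^*$ is also the threshold for existence.
\end{remark}

\subsection{Uniqueness classes for time-independent coefficients}

From now on $f,g,h,c$ do not depend on $t$, and only Assumption \ref{as:loc} is imposed. Put $b_a=g+f/a$. We write $\phi\asymp\psi$ if the ratio stays between positive constants. Dividing each term of the maximum by $a$, we see that $F[\psi]=\lambda\psi$ is equivalent to
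\begin{equation}\label{eq:ode}
\tfrac12h^2\psi''+\max_a\big\{b_a\psi'-(\lambda+c)\psi/a\big\}=0.
\end{equation}
This ODE is globally Lipschitz in $(\psi,\psi')$, locally uniformly in $x$, so its solutions exist on all of $I$. For $\lambda\ge1$, let $\psi_\lambda$ be the solution with $\psi_\lambda(1)=1$ and $\psi_\lambda'(1)=0$. Where $\psi>0$, the function $p=\psi'/\psi$ solves
\begin{equation}\label{eq:ric}
\tfrac12h^2p'+\Theta_\lambda(x,p)=0,\qquad\Theta_\lambda(x,p)=\tfrac12h^2p^2+\max_a\{b_ap-(\lambda+c)/a\}.
\end{equation}

\begin{lemma}\label{lem:psi}
Let $1\le\lambda<\mu$.
\begin{enumerate}
\item $\psi_\lambda$ is strictly decreasing on $(0,1]$ and strictly increasing on $[1,\infty)$.
\item $\psi_\mu/\psi_\lambda$ is nonincreasing on $(0,1]$ and nondecreasing on $[1,\infty)$.
\item If $\phi$ solves \eqref{eq:ode} on $[x_1,\infty)$, with $\phi(x_1)\ge0$ and $\phi'(x_1)>0$, then $\phi\asymp\psi_\lambda$ near $\infty$. The symmetric statement holds at $0$.
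\end{enumerate}
\end{lemma}

\begin{proof}
If $F[Z]\ge\lambda Z$, then $Z''>0$ at every critical point where $Z>0$. This proves 1, and shows that $\phi$ in 3 is positive and increasing. Claim 2 follows by comparison in \eqref{eq:ric}, since $\Theta_\mu<\Theta_\lambda$.

For 3, take $x_2>\max\{1,x_1\}$, and take $K$ so large that $Z=K\psi_\lambda-\phi$ and $Z'$ are positive at $x_2$. Since $F[Z]\ge\lambda Z$, the derivative $Z'$ has no first zero after $x_2$. Hence $\phi\le K\psi_\lambda$ on $[x_2,\infty)$. The roles of the two functions can be exchanged.
\end{proof}

\begin{defi}
An endpoint $e\in\{0,\infty\}$ is \emph{natural} if for every $\lambda\ge1$ there is $\mu>\lambda$ with $\psi_\mu/\psi_\lambda\to\infty$ at $e$. Otherwise there is $\lambda_e$ such that $\psi_\mu\asymp\psi_{\lambda_e}$ near $e$ for all $\mu\ge\lambda_e$, and we call $\psi^e=\psi_{\lambda_e}$ the \emph{critical function} at $e$.
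\end{defi}

\begin{theorem}\label{thm:widder}
Let $t_0\in[0,T)$, and let $W:I\to[1,\infty]$ be any function. Let $\mathcal C_W$ be the set of solutions $v$ on $(t_0,T]$ with $0\le v\le CW$ for some $C$. Consider the condition
\begin{equation}\label{eq:W}
\text{each endpoint $e$ either is natural or satisfies }\ \liminf_{x\to e}\frac{W(x)}{\psi^e(x)}=0.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:W} holds, then every $v\in\mathcal C_W$ equals the price of $v(T,\cdot)$.
\item If \eqref{eq:W} fails, then every $v\in\mathcal C_W$ shares its terminal value with infinitely many elements of $\mathcal C_W$.
\end{enumerate}
In particular, for any nonnegative continuous payoff whose price is finite on $(t_0,T]\times I$, the price is the only nonnegative solution if and only if both endpoints are natural.
\end{theorem}

\begin{proof}
1. By Theorem \ref{thm:fk}, the price $u$ of $v(T,\cdot)$ is a solution with $0\le u\le v$. So $w=v-u$ is a subsolution with $0\le w\le v$ and $w(T,\cdot)=0$. Suppose that $w\not\equiv0$. By the Harnack inequality, $2\epsilon:=w(t_1,1)>0$ for some $t_1\in(t_0,T)$. Fix $t_2\in(t_0,t_1)$. We show that $v$ cannot be finite at time $t_2$.

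Put $x_0=1/2$ and $x_\infty=2$, and consider the solutions
\[
\Psi_\nu(t,x)=\epsilon\,e^{\nu(t_1-t)}\psi_\nu(x),\qquad\nu\ge1.
\]
Let $\lambda\ge1$ be arbitrary, subject to $\lambda\ge\lambda_e$ at each non-natural endpoint. Choose $\mu>\lambda$ such that $\psi_\mu/\psi_\lambda\to\infty$ at each natural endpoint. Choose $\eta>0$ with $\eta\Psi_\mu(t_2,x_e)\le1$ for $e=0,\infty$. By \eqref{eq:W} we can find $y_0<x_0$ and $y_\infty>x_\infty$ such that, on the line $[t_2,T]\times\{y_e\}$,
\begin{equation}\label{eq:sides}
w<\Psi_\lambda\ \text{ if $e$ is not natural},\qquad\Psi_\lambda\le\eta\Psi_\mu\ \text{ if $e$ is natural}.
\end{equation}

The subsolution $w-\Psi_\lambda$ is positive at $(t_1,1)$. Lemma \ref{lem:path}, applied on $[t_1,T]\times[y_0,y_\infty]$, gives a path from $(t_1,1)$ to the parabolic boundary along which $w>\Psi_\lambda$. This path cannot end at time $T$. By \eqref{eq:sides} it ends on a line $x=y_e$ with $e$ natural.

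Let $R$ be the closed rectangle bounded by the lines $t=t_2$, $t=T$, $x=1$ and $x=y_e$. A part $\gamma$ of our path lies in $R$ and joins its two lateral sides. On $R$ define
\[
Z=\Psi_\lambda-\epsilon e^{\lambda(t_1-t)}-\eta\Psi_\mu-v .
\]
This is a subsolution, because each subtracted term is a supersolution. It is negative on $x=1$ since $\psi_\lambda(1)=1$, on $x=y_e$ by \eqref{eq:sides}, and on $\gamma$ since $v\ge w>\Psi_\lambda$ there.

If $Z(t_2,x_e)>0$, then Lemma \ref{lem:path} gives a path in $\{Z>0\}$ from the side $t=t_2$ to the side $t=T$. Two paths that join the two pairs of opposite sides of a rectangle must meet, so this path would meet $\gamma$. That is impossible. Hence $Z(t_2,x_e)\le0$. Since $\psi_\lambda\ge\psi_1$, we obtain
\[
\max_{e}v(t_2,x_e)\ge\epsilon\,e^{\lambda(t_1-t_2)}\min_e\big(\psi_1(x_e)-1\big)-1 .
\]
The minimum is positive, so letting $\lambda\to\infty$ gives a contradiction.

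2. Suppose that \eqref{eq:W} fails at $e=\infty$. The other case is symmetric. Put $\lambda=\lambda_e$ and $\mu=\lambda+1$. For $\nu=\lambda,\mu$, let $\phi_\nu$ solve $F[\phi_\nu]=\nu\phi_\nu$ with $\phi_\nu(1)=0$ and $\phi_\nu'(1)=1$. By Lemma \ref{lem:psi}, $K=\sup_{x>1}\phi_\mu/\phi_\lambda$ is finite. Define
\[
w(t,x)=\big(e^{\mu(T-t)}\phi_\mu(x)-Ke^{\lambda(T-t)}\phi_\lambda(x)\big)^+\one_{\{x>1\}}.
\]
This continuous function vanishes at $t=T$. By the definition of $K$, it does not vanish identically at any earlier time. It is a subsolution where it is positive, being a difference of solutions there. It is also a subsolution at its zeros, since $w\ge0$ and zero is a solution.

Let $\tilde\psi\ge1$ be $C^2$, equal to $1$ on $(0,1]$ and to $\psi_\mu$ on $[2,\infty)$. For large $C$ and $\Lambda$, the function $\overline w=Ce^{\Lambda(T-t)}\tilde\psi$ is a supersolution above $w$. Since $W\ge1$ and $\liminf_{x\to\infty}W/\psi^\infty>0$, we have $\overline w\le C'W$. Lemma \ref{lem:many} gives the claim.

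The last assertion is the case $W\equiv\infty$.
\end{proof}

We now make the criteria explicit. Let $b$ be the drift that pushes hardest towards the endpoint, that is, $b=\max_ab_a$ on $[1,\infty)$ and $b=\min_ab_a$ on $(0,1)$. Define
\[
\mathsf s(x)=\exp\Big(-\int_1^x\frac{2b}{h^2}\Big),\qquad\mathsf m=\frac2{h^2\mathsf s},\qquad S(x)=\Big|\int_1^x\mathsf s\,\Big|.
\]
We write $\int^e$ for an integral over a neighbourhood of $e$ in $I$.

\begin{prop}\label{prop:tests}
\begin{enumerate}
\item For each $\lambda\ge1$, the function $\psi_\lambda$ is unbounded at $e$ if and only if
\begin{equation}\label{eq:feller1}
\int^e\mathsf s(x)\Big|\int_1^x(1+c)\,\mathsf m\,\Big|\,dx=\infty.
\end{equation}
Consequently, \eqref{eq:K} holds if and only if \eqref{eq:feller1} holds at both endpoints.
\item Let $c$ be bounded near $e$. Then $e$ is natural if and only if \eqref{eq:feller1} holds and $\int^eS\,\mathsf m=\infty$. That is, $e$ is natural in Feller's sense for $\frac12h^2\partial_{xx}+b\,\partial_x$. If $e$ is not natural, then $\psi^e\asymp1+S$ near $e$.
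\item Let $c(x)=x$, and let $(h')^2+|f'|+|g'|=o(x)$ a.e.\ as $x\to\infty$. Then $\infty$ is natural if and only if \eqref{eq:test} holds.
\end{enumerate}
\end{prop}

\begin{proof}
In 1 and 2 we treat $e=\infty$, the other endpoint being symmetric. Since $\psi_\lambda'\ge0$ on $[1,\infty)$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:lin}
(\psi_\lambda'/\mathsf s)'=\vartheta_\lambda\psi_\lambda\mathsf m,\qquad(\lambda+c)/\oa\le\vartheta_\lambda\le(\lambda+c)/\ua .
\end{equation}

1. By \eqref{eq:lin},
\[
\int_1^x\vartheta_\lambda\mathsf m\le\frac{\psi_\lambda'(x)}{\mathsf s(x)}\le\psi_\lambda(x)\int_1^x\vartheta_\lambda\mathsf m .
\]
Integrating proves the first claim. At a natural endpoint some $\psi_\mu$ is unbounded. So for $W\equiv1$, condition \eqref{eq:W} says that \eqref{eq:feller1} holds at both endpoints. Now combine Theorem \ref{thm:widder} with Proposition \ref{prop:K}.

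2. The function $q=\psi_\lambda'/\mathsf s$ is positive and increasing on $(1,\infty)$. Hence $C^{-1}(1+S)\le\psi_\lambda\le1+Sq$. If \eqref{eq:feller1} fails, then $S$ and all $\psi_\lambda$ are bounded. If $\int^\infty S\,\mathsf m<\infty$, then $q'\le C(1+Sq)\mathsf m$ and Gronwall's lemma show that $q$ is bounded. In both cases $\psi_\lambda\asymp1+S$ for all $\lambda$, so $e$ is not natural.

Conversely, suppose that $e$ is not natural. Take $\lambda=\lambda_e$, and take $\mu$ so large that $\vartheta_\mu\ge2\vartheta_\lambda$ on $[1,\infty)$. With $K=\lim_{x\to\infty}\psi_\mu/\psi_\lambda$, the function $Z=K\psi_\lambda-\psi_\mu$ is nonnegative there. By \eqref{eq:lin}, $(Z'/\mathsf s)'\le-C^{-1}\psi_\lambda\mathsf m$ on some $[x_1,\infty)$. Integrating twice gives
\[
\int_{x_1}^x\big(S(x)-S(y)\big)\psi_\lambda(y)\,\mathsf m(y)\,dy\le C\big(1+S(x)\big).
\]
Divide by $1+S(x)$ and let $x\to\infty$. If $S(\infty)=\infty$, we get $\int^\infty\psi_\lambda\mathsf m<\infty$, and so $\int^\infty S\,\mathsf m<\infty$. If $S(\infty)<\infty$, we get $\int^\infty(S(\infty)-S)\,\mathsf m<\infty$, and \eqref{eq:feller1} fails by Fubini's theorem.

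3. See Appendix \ref{app}.
\end{proof}

For $c=0$, part 1 is a necessary and sufficient test for $X$ to stay in $(0,\infty)$ quasi-surely.

\section{Applications}\label{sec:app}

In all examples $c(x)=x$ and $\alpha>0$, and the hypothesis of Proposition \ref{prop:tests}.3 is satisfied.

\subsection{Dothan model}

Let $f=\beta x$, $g=\gamma x$ and $h=\alpha x$. Near $0$, the operator in Proposition \ref{prop:tests}.2 generates a geometric Brownian motion, so $0$ is natural. The integral \eqref{eq:test} converges, so $\infty$ is not.

To find the critical function, put $m=(\beta+\gamma\oa)/(\alpha^2\oa)$ and $\rho^2=(1-2m)^2+8\lambda/(\alpha^2\oa)$. Let $\mathrm I_\rho$ be the modified Bessel function. Then $\phi=x^{1/2-m}\,\mathrm I_\rho(\kappa^*\sqrt x)$ solves
\[
\oa\big(\tfrac12h^2\phi''+g\phi'\big)=(\lambda+x)\phi-\beta x\phi'.
\]
The right-hand side is positive for large $x$, so $F[\phi]=\lambda\phi$ there. By Lemma \ref{lem:psi},
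\[
\psi^\infty(x)\asymp x^{1/4-m}\exp\Big(\frac{2\sqrt{2x}}{\alpha\os}\Big)\qquad(x\to\infty).
\]
This decides the borderline case of Corollary \ref{cor:main} for this model. Nonnegative solutions in $\cE_{\kappa^*}$ are unique if and only if $4(\beta+\gamma\os^2)<\alpha^2\os^2$. In particular, both behaviours occur at $\kappa=\kappa^*$.

\subsection{Exponential Vasicek model}

Let $f=kx(\theta-\log x)$, $g=x\big(\tilde k(\tilde\theta-\log x)+\alpha^2/2\big)$ and $h=\alpha x$. This model is treated numerically in \cite{ABMO}, although its coefficients are not Lipschitz. Since $\log X$ solves a linear $G$-SDE, condition \eqref{eq:K} holds, and so does Assumption \ref{as:growth}. Theorems \ref{thm:unique} and \ref{thm:nonunique} thus give the Feynman-Kac formula, with the exact threshold $\kappa^*=2\sqrt2/(\alpha\os)$.

\subsection{Models with square-root growth}

For the Cox-Ingersoll-Ross model, $f=k(\theta-x)$, $g=0$ and $h=\alpha\sqrt x$, with $k,\theta>0$. By \eqref{eq:test}, the endpoint $\infty$ is natural. Put $\delta=2k\theta/(\alpha^2\os^2)$. Near $0$ we have $\mathsf s\asymp x^{-\delta}$ and $\mathsf m\asymp x^{\delta-1}$. So $0$ is not natural, and
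\[
\psi^0\asymp x^{1-\delta}\ \ (\delta>1),\qquad\psi^0\asymp|\log x|\ \ (\delta=1),\qquad\psi^0\asymp1\ \ (\delta<1).
\]
Hence nonnegative solutions that are bounded near $0$, with arbitrary growth at infinity, are unique if and only if $2k\theta\ge\alpha^2\os^2$.

Finally, for $f=g=0$ and $h=\alpha x/\sqrt{1+x}$ both endpoints are natural. In this model the price is the only nonnegative solution.

\appendix
\section{Proof of the integral test at infinity}\label{app}

We prove Proposition \ref{prop:tests}.3. Note that $h=o(x^{3/2})$. Put
\[
\Sigma=\sqrt{b^2+xh^2},\qquad E(x,p)=h^2p^2+x,\qquad\epsilon=\min\{1/4,\,1/(2\oa)\}.
\]
Fix $1\le\lambda<\mu$. It suffices to show that $\psi_\mu/\psi_\lambda$ is bounded at $\infty$ if and only if $\int^\infty\Sigma^{-1}<\infty$.

\emph{An invariant strip.} Each function $p\mapsto\Theta_0(x,p)\mp\epsilon E(x,p)$ is convex, negative at $0$, and tends to $+\infty$. Let $p^\pm(x)$ be its positive root, so that $p^-<p^+$. Each $p^\pm$ is the minimum, over $a\in\{\ua,\oa\}$, of the positive roots of equations
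\[
k_1h^2p^2+b_ap-k_2x=0
\]
with constants $k_1,k_2>0$. Differentiating such an equation gives
\[
(k_1h^2p^2+k_2x)\,p'=p\,\big(k_2-2k_1hh'p^2-b_a'p\big).
\]
Since $E\ge x$, it follows that a.e.
\[
h^2|(p^\pm)'|\le C\big(h/\sqrt E+|h'|\sqrt E+|f'|+|g'|\big)=o(E).
\]
Thus, for $\nu=\lambda,\mu$ and $x\ge x_1$ with $x_1$ large, the expression $\frac12h^2(p^\pm)'+\Theta_\nu(x,p^\pm)$ has the sign $\pm$.

Let $p_1\le p_2$ be the solutions of \eqref{eq:ric}, with parameters $\lambda$ and $\mu$, that start from $p^-(x_1)$ at $x_1$. Both stay in $[p^-,p^+]$. Put $q=p_2-p_1$. By Lemma \ref{lem:psi}.3, $\psi_\mu/\psi_\lambda\asymp\exp\int_{x_1}^xq$.

\emph{Estimates in the strip.} For $p\in[p^-,p^+]$ we have $|\Theta_0|\le\epsilon E$. Moreover, $\Theta_0=\frac12h^2p^2+bp-\vartheta x$ for some $\vartheta\in[1/\oa,1/\ua]$. Hence $b=k_2x/p-k_1h^2p$ for some $k_1\in[\frac14,\frac34]$ and $k_2\in[1/(2\oa),2/\ua]$. Then
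\[
b^2+4k_1k_2xh^2=(k_1h^2p+k_2x/p)^2,\qquad\text{so that}\qquad E/p\asymp\Sigma .
\]
If $a$ attains the maximum in $\Theta_\lambda$, then for a.e.\ such $p$ and large $x$,
\[
p\,\partial_p\Theta_\lambda=\Theta_\lambda+\tfrac12h^2p^2+(\lambda+x)/a\asymp E.
\]
Thus $\partial_p\Theta_\lambda\asymp\Sigma$ in the strip.

\emph{Conclusion.} Subtracting the two Riccati equations, we obtain
\[
\tfrac12h^2q'+Qq=r,\qquad q(x_1)=0,
\]
where $Q\asymp\Sigma$ and $r=\Theta_\lambda(x,p_2)-\Theta_\mu(x,p_2)\asymp1$. Divide by $\Sigma$ and integrate by parts:
\[
\frac{h^2q}{2\Sigma}(x)+\int_{x_1}^x\Big(\frac Q\Sigma-\Big(\frac{h^2}{2\Sigma}\Big)'\Big)q=\int_{x_1}^x\frac r\Sigma .
\]
The first term is nonnegative and bounded, since $h^2q\le h^2p^+\le C\Sigma$. Also $|\Sigma'|\le|b'|+|(\sqrt x\,h)'|=o(x)$, so
\[
|(h^2/\Sigma)'|\le2|h'|/\sqrt x+|\Sigma'|/x\to0 .
\]
Therefore $\int^\infty q<\infty$ if and only if $\int^\infty\Sigma^{-1}<\infty$. \qed

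\end{document}
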